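\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\kar}{\operatorname{char}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Adj}{\operatorname{Adj}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sep}{\operatorname{sep}}

\title{Elementary algorithms for separating orbit closures of matrix tuples}
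\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derksen and Makam proved that one can decide in polynomial time whether the orbit closures of two $m$-tuples of $n\times n$ matrices meet, and find a separating invariant if they do not. Their theorem holds in every characteristic, both for simultaneous conjugation and for the left-right action of $\SL_n\times\SL_n$. Its proof rests on geometric invariant theory, the determinantal description of semi-invariants of quivers, and the null cone algorithm of Ivanyos, Qiao and Subrahmanyam. We give a short proof that uses none of these. It needs only linear algebra and the theorems of Jordan--H\"older and Wedderburn. The main new step is a greedy algorithm for the null cone that changes one matrix entry at a time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We work over an algebraically closed field $K$ of arbitrary characteristic. The computations themselves take place in a subfield containing the input, see Section~\ref{fields}.

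Let a group $G$ act linearly on a finite dimensional vector space $V$. An {\it invariant} is a polynomial function on $V$ that is constant on every orbit, and hence on the Zariski closure of every orbit. We write $v\sim w$ if $\overline{G\cdot v}$ and $\overline{G\cdot w}$ meet. An invariant $f$ with $f(v)\neq f(w)$ is said to {\it separate} $v$ and $w$, and it certifies that $v\not\sim w$.

\begin{problem}[orbit closure problem with witness]
Given $v,w\in V$, decide whether $v\sim w$. If not, find an invariant that separates them.
\end{problem}

The {\it null cone} is the set of all $v$ with $0\in\overline{G\cdot v}$. Testing membership in it is the case $w=0$ of the problem.

\begin{remark}\label{model}
All algorithms are deterministic. As in \cite{DM20}, field operations and zero tests have unit cost, and for the left-right action we assume that a list of polynomially many distinct field elements is available. An invariant is {\it found} when we have an arithmetic circuit of polynomial size for it. Over $\Q$ we also obtain polynomial bit complexity.
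\end{remark}

\subsection{Matrix invariants}
Let $\Mat_{p,q}$ be the space of $p\times q$ matrices. For $X=(X_1,\dots,X_m)\in\Mat_{n,n}^m$ and $P,Q\in\Mat_{n,n}$, we write $PXQ=(PX_1Q,\dots,PX_mQ)$. {\it Simultaneous conjugation} is the action $P\cdot X=PXP^{-1}$ of $\GL_n$. Its ring of invariants is denoted by $S(n,m)$, and its relation $\sim$ by $\sim_C$. Forbes and Shpilka \cite{FS} showed how to decide $\sim_C$ in characteristic $0$. Derksen and Makam treated all characteristics.

\begin{theorem}[\cite{DM20}]\label{main.conj}
The orbit closure problem with witness for simultaneous conjugation on $\Mat_{n,n}^m$ can be solved in time polynomial in $n$ and $m$.
\end{theorem}

\subsection{Matrix semi-invariants}
The {\it left-right action} is the action $(P,Q)\cdot X=PXQ^{-1}$ of $\SL_n\times\SL_n$. Its ring of invariants is denoted by $R(n,m)$, and its relation $\sim$ by $\sim_{LR}$. A tuple $T\in\Mat_{d,d}^m$, which we say has {\it size} $d$, gives an invariant
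$$
f_T(X)=\det L_T(X),\qquad\text{where}\quad L_T(X)=\textstyle\sum_{i=1}^m T_i\otimes X_i .
$$

\begin{theorem}[\cite{DM20}]\label{main.lr}
The orbit closure problem with witness for the left-right action on $\Mat_{n,n}^m$ can be solved in time polynomial in $n$ and $m$.
\end{theorem}

The proof in \cite{DM20} is a reduction to Theorem~\ref{main.conj}. Its correctness depends on three facts: invariants of reductive groups separate disjoint orbit closures \cite{GIT}, the $f_T$ span the semi-invariants \cite{DW,DZ,SVdB}, and $R(n,m+1)$ surjects onto $S(n,m)$ \cite{Dom}. To run it, one also needs an algorithm that finds $T$ with $f_T(A)\neq0$ whenever $A$ is outside the null cone. For an analytic approach in characteristic $0$, see \cite{AGLOW}.

\subsubsection{Algorithms for the null cone}
Membership in the null cone can be decided by operator scaling in characteristic $0$ \cite{GGOW}, or by convex optimization on CAT(0) spaces \cite{HH}. The algorithm used in \cite{DM20} to find $T$ is that of Ivanyos, Qiao and Subrahmanyam \cite{IQS17,IQS18}. It alternates three procedures. The first uses Wong sequences to gain rank at the cost of a larger size. The second rounds the rank up by means of an explicit cyclic division algebra. The third brings the size back down. Chatterjee and Mukhopadhyay \cite{CM} simplified the first procedure and kept the other two.

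\subsubsection{Our results}
We prove Theorems~\ref{main.conj} and~\ref{main.lr} without using any of the results just mentioned. There are two simplifications.

The first concerns the null cone. A subspace $U\subseteq K^n$ is {\it shrunk} by $A$ if $\dim\sum_iA_iU<\dim U$.

\begin{theorem}\label{main.null}
Given $A\in\Mat_{n,n}^m$ and $d>n^3$, one can find, in time polynomial in $m$ and $d$, either a subspace shrunk by $A$ or a tuple $T$ of size $d$ with $f_T(A)\neq0$.
\end{theorem}

This statement is known from \cite{IQS18}, where $d\geq n-1$ suffices. What is new is the algorithm. We keep $d$ fixed and change single entries of $T$ for as long as this increases the rank of one auxiliary matrix. When the process stops, a dimension count shows that $f_T(A)\neq0$, or gives a shrunk subspace, or puts $A$ in block triangular form. In the last case we recurse on the two diagonal blocks. None of the three procedures above is needed, and the characteristic plays no role. The price is a larger polynomial in the running time and in the degree of the witness.

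The second simplification concerns the reduction. Instead of showing that all invariants agree on $A$ and $B$, we exhibit a common point of the two orbit closures. So we need to know nothing about the ring $R(n,m)$ as a whole, not even that it separates orbit closures.

\subsubsection{Sources of the ideas}
Changing one entry at a time, and measuring progress by the rank and then by the support of the kernel, is Geelen's method for matrix completion and matching \cite{Gee99,Gee00}. The closest precursor of Section~\ref{null} is the recent work of Iwamasa \cite{Iwa}. To bound the size $d$ that is needed, Iwamasa considers a tuple over a division algebra that maximizes first the rank and then the dimension of a space generated from the kernel. Our potential function was suggested by that choice. We show that, for large $d$, a {\it local} maximum over ordinary matrices is enough.

The map $\zeta$ of Section~\ref{reduction} and the use of two coprime sizes come from \cite{DM20}, where $\zeta$ serves to prove degree bounds. Lemma~\ref{lift} is a concrete form of the link between semistable quiver representations \cite{King} and modules over a universal localization \cite{AL}. For Theorem~\ref{main.conj} we claim no new idea. We follow \cite{DM20}, and replace the appeals to \cite{Artin} and \cite[Corollary~12]{CIW} by the standard Brauer--Nesbitt argument.

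\subsection{Organization}
Section~\ref{prelim} fixes notation and records two degenerations. Section~\ref{reduction} relates the left-right action to conjugation. Theorem~\ref{main.null} is proved in Section~\ref{null}, and Theorems~\ref{main.conj} and~\ref{main.lr} in Section~\ref{closure}. Section~\ref{bounds} recovers the degree bounds of \cite{DM20}.

\section{Preliminaries on matrix tuples}\label{prelim}
From now on $G=\SL_n\times\SL_n$.

\subsection{Matrix invariants}\label{prelim.conj}
For a word $w=i_1\cdots i_l$ in the letters $1,\dots,m$, put $X_w=X_{i_1}\cdots X_{i_l}$. The empty word gives $\Id$. Define $\sigma_j$ by $\det(\Id+tY)=\sum_j\sigma_j(Y)t^j$. The functions $X\mapsto\sigma_j(X_w)$ lie in $S(n,m)$. The $\sigma_j$ and the adjugate matrix $\Adj$ have explicit circuits of polynomial size \cite{Ber}.

A tuple $X$ makes $K^n$ into a module $V_X$ over the free algebra on $m$ generators. Two tuples are conjugate exactly when their modules are isomorphic. We write $V_X^{ss}$ for the direct sum of the composition factors of $V_X$, with multiplicities.

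Suppose that all $X_i$ are block upper triangular, with diagonal blocks of sizes $n_1,\dots,n_s$. Let $X^0$ be the block diagonal part of $X$, and let $\lambda(t)=\diag(t^{-1}\Id_{n_1},\dots,t^{-s}\Id_{n_s})$. Conjugation by $\lambda(t)$ multiplies the $(a,b)$ block by $t^{b-a}$. So $\lambda(t)X\lambda(t)^{-1}$ is a polynomial in $t$, and
\begin{equation}\label{limit}
\lambda(t)X\lambda(t)^{-1}\big|_{t=0}=X^0 .
\end{equation}
Thus $X^0$ lies in the closure of the conjugation orbit of $X$. A conjugating matrix can be rescaled to have determinant $1$, so we also have $X^0\in\overline{G\cdot X}$. If the blocks come from a composition series of $V_X$, then $V_{X^0}\cong V_X^{ss}$.

\subsection{Matrix semi-invariants}
Let $T$ have size $d$. The matrix $L_T(X)$ consists of the $n\times n$ blocks $L_{j,k}(X)=\sum_i(T_i)_{j,k}X_i$ for $1\leq j,k\leq d$. For all $P,Q\in\Mat_{n,n}$ we have
\begin{equation}\label{weight}
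L_T(PXQ)=(\Id\otimes P)L_T(X)(\Id\otimes Q),\qquad f_T(PXQ)=\det(PQ)^d f_T(X).
\end{equation}
By stacking columns, we identify $E=\Mat_{n,d}$ with $K^{nd}$. Then $L_T(X)$ becomes the map
$$
E\longrightarrow E,\qquad v\longmapsto\textstyle\sum_iX_i\,v\,T_i^{\top}.
$$
For a subspace $U\subseteq K^n$, let $E_U\subseteq E$ consist of the matrices with all columns in $U$. Its dimension is $d\dim U$.

\begin{lemma}\label{shrunk}
If $A$ shrinks a subspace, then $0\in\overline{G\cdot A}$. In particular, $f_T(A)=0$ for all $T$.
\end{lemma}

\begin{proof}
Let $W=\sum_iA_iU$, with $a=\dim U>b=\dim W$. Let $Q_t$ act by $t^{n-a}$ on $U$ and by $t^{-a}$ on a complement. Let $P_t$ act by $t^{n-b}$ on $W$ and by $t^{-b}$ on a complement. Both have determinant $1$. The block of $A_i$ from $U$ to the complement of $W$ is zero. In $P_tA_iQ_t^{-1}$, each of the other three blocks is multiplied by $t^{a-b}$ or $t^{n+a-b}$. Now set $t=0$.
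\end{proof}

\section{From the left-right action to conjugation}\label{reduction}
Fix $T$ of size $d$, and let $M_{j,k}(X)$ be the $n\times n$ blocks of $\Adj L_T(X)$. Define
$$
\zeta:\Mat_{n,n}^m\longrightarrow\Mat_{n,n}^{md^2},\qquad \zeta(X)=\big(X_iM_{j,k}(X)\big)_{i,j,k}.
$$
This is a polynomial map of degree $nd$. For $(P,Q)\in G$, taking adjugates in \eqref{weight} gives $M_{j,k}(PXQ^{-1})=QM_{j,k}(X)P^{-1}$. Hence
\begin{equation}\label{equivariant}
\zeta(PXQ^{-1})=P\zeta(X)P^{-1}.
\end{equation}
In particular, $g\circ\zeta\in R(n,m)$ for every $g\in S(n,md^2)$.

\begin{lemma}\label{lift}
If $f_T(A)\neq0$, then there is $X\in\overline{G\cdot A}$ with $V_{\zeta(X)}\cong V_{\zeta(A)}^{ss}$.
\end{lemma}

\begin{proof}
For a submodule $W$ of $V_{\zeta(A)}$, put $U=\sum_{j,k}M_{j,k}(A)W$. Then $A_iU\subseteq W$ for all $i$. So $L_T(A)$ maps $E_U$ into $E_W$, while its adjugate maps $E_W$ into $E_U$. Both maps are injective, and therefore $\dim U=\dim W$.

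A composition series $W_1\subset\dots\subset W_s$ of $V_{\zeta(A)}$ thus gives a flag $U_1\subset\dots\subset U_s$ with the same dimensions, such that $A_iU_r\subseteq W_r$ for all $i$ and $r$. Choose $P,Q\in\SL_n$ that carry the first and the second flag, respectively, to the standard flag of these dimensions. By \eqref{equivariant}, we may replace $A$ by $PAQ^{-1}$. Now $A$ and $\zeta(A)$ are both block upper triangular, and the blocks come from a composition series of $V_{\zeta(A)}$.

By \eqref{equivariant}, $\zeta$ commutes with conjugation by $\lambda(t)$. So \eqref{limit} gives $\zeta(A^0)=\zeta(A)^0$, and we take $X=A^0$.
\end{proof}

\begin{proposition}\label{criterion.lr}
Let $T$ and $T'$ have coprime sizes $d$ and $d'$, and define $\zeta$ using $T$. Suppose that
$$
f_T(A)=f_T(B)\neq0,\qquad f_{T'}(A)=f_{T'}(B)\neq0,\qquad V_{\zeta(A)}^{ss}\cong V_{\zeta(B)}^{ss}.
$$
Then $A\sim_{LR}B$.
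\end{proposition}

\begin{proof}
Lemma~\ref{lift} gives $X\in\overline{G\cdot A}$ and $Y\in\overline{G\cdot B}$ with $\zeta(X)=P\zeta(Y)P^{-1}$ for some $P\in\SL_n$. After replacing $Y$ by $PY$, we have $\zeta(X)=\zeta(Y)$.

The top left block of $\Adj(L_T(X))L_T(X)$ is $\sum_kM_{1,k}(X)L_{k,1}(X)=f_T(X)\Id$. Multiplying on the left by $X_i$ and using $\zeta(X)=\zeta(Y)$, we get
$$
f_T(X)\,X_i=Y_i\sum_kM_{1,k}(Y)L_{k,1}(X)\qquad\text{for all } i.
$$
Invariants are constant on orbit closures, so $f_T(X)=f_T(Y)\neq0$ and $f_{T'}(X)=f_{T'}(Y)\neq0$. The sum above does not depend on $i$, so $X=YQ$ for some $Q\in\Mat_{n,n}$. Now \eqref{weight} gives $\det(Q)^d=\det(Q)^{d'}=1$. Hence $\det Q=1$, and $X$ lies in both orbit closures.
\end{proof}

\section{A greedy algorithm for finding a non-vanishing semi-invariant}\label{null}
Fix $A\in\Mat_{n,n}^m$, an integer $d>n^3$, and a set $\Omega\subseteq K$ of at least $nd^2+2$ elements. We abbreviate $L_T(A)$ to $L_T$.

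\begin{definition}
For $T$ of size $d$, let $U_T\subseteq K^n$ be the span of the columns of all matrices in $\ker L_T\subseteq E$. The {\it potential} of $T$ is
$$
\Phi(T)=d\cdot\rk L_T+\dim U_T .
$$
We call $T$ {\it locally maximal} if $\Phi(T)$ cannot be increased by replacing one entry of one $T_i$ by an element of $\Omega$.
\end{definition}

The potential is the rank of a matrix that depends affinely on $T$. To see this, let $e_1,\dots,e_d$ be the standard basis of $K^d$, and consider
$$
H_T:E^d\longrightarrow E^d\oplus K^n,\qquad (v_1,\dots,v_d)\longmapsto\Big(L_Tv_1,\dots,L_Tv_d,\ \sum_jv_je_j\Big).
$$
The first $d$ components form a map of rank $d\cdot\rk L_T$ with kernel $(\ker L_T)^d$. The last component maps this kernel onto $U_T$. Therefore
$$
\Phi(T)=\rk H_T\leq nd^2 .
$$
This allows us to use a well known fact, see for example \cite[Lemma~2.2]{IKS}.

\begin{lemma}\label{tangent}
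Let $H$ and $H'$ be matrices of the same shape, and let $r=\rk H$. If $\rk(H+tH')\leq r$ for $r+2$ values of $t$, then $H'(\ker H)\subseteq\im H$.
\end{lemma}

\begin{proof}
Choose bases in which $H=\left(\begin{smallmatrix}\Id_r&0\\0&0\end{smallmatrix}\right)$. For $a,b>r$, take the minor of $H+tH'$ on the rows $1,\dots,r,a$ and the columns $1,\dots,r,b$. It has degree at most $r+1$ in $t$, so it vanishes identically. Its coefficient of $t$ is $H'_{a,b}$. Thus the lower right block of $H'$ is zero.
\end{proof}

The next proposition is the heart of the proof. The idea is that perturbing a locally maximal $T$ may move the subspace $U_T$ but cannot enlarge it. Such a motion has at most $n^2$ parameters, however large $d$ is.

\begin{proposition}\label{local}
Suppose that $T$ is locally maximal and $L_T$ is singular. Put $U=U_T$ and $W=\sum_iA_iU$. Then $U\neq0$, $W\neq K^n$ and $\dim W\leq\dim U$.
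\end{proposition}

\begin{proof}
For $\Delta\in\Mat_{d,d}^m$ we have $H_{T+t\Delta}=H_T+tH'_\Delta$, where
$$
H'_\Delta(v_1,\dots,v_d)=(L_\Delta v_1,\dots,L_\Delta v_d,0).
$$
If $\Delta$ has a single nonzero entry, then local maximality and Lemma~\ref{tangent} give $H'_\Delta(\ker H_T)\subseteq\im H_T$. By linearity, this holds for every $\Delta$. We claim that
\begin{equation}\label{claim}
L_\Delta v\in L_T\big(E_U+\Mat_{n,n}\cdot v\big)\qquad\text{for all } v\in\ker L_T\text{ and all }\Delta.
\end{equation}

Fix $v$ and $\Delta$. Let $y\in K^d$ satisfy $vy=0$. Then $(y_1v,\dots,y_dv)\in\ker H_T$, so its image under $H'_\Delta$ lies in $\im H_T$. That is, there are $v_1,\dots,v_d\in E$ with
$$
L_Tv_j=y_jL_\Delta v\quad\text{for all } j,\qquad\sum_jv_je_j=0 .
$$
Since $d>n$, there is such a $y$ that is nonzero. This shows that $L_\Delta v=L_Tv'$ for some $v'\in E$. Fix $v'$, and let $y\in\ker v$ be arbitrary again. The matrices $y_jv'-v_j$ lie in $\ker L_T$, so their columns lie in $U$. Hence
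$$
v'y=\sum_j(y_jv'-v_j)e_j\in U .
$$
Thus the map $K^d\to K^n/U$ induced by $v'$ vanishes on $\ker v$, and so it factors through $v$. This means that $v'\in E_U+\Mat_{n,n}\cdot v$, which proves \eqref{claim}.

Now choose $v^{(1)},\dots,v^{(s)}\in\ker L_T$, with $s\leq n$, whose columns span $U$. A suitable $\Delta$ with one nonzero entry makes $L_\Delta v^{(r)}$ the matrix that has any chosen column of $A_iv^{(r)}$ in any chosen position, and zeros elsewhere. These matrices span $E_W$. So \eqref{claim} gives
$$
E_W\subseteq L_T\Big(E_U+\sum_{r=1}^s\Mat_{n,n}\cdot v^{(r)}\Big).
$$
Comparing dimensions, we find $d\dim W\leq d\dim U+n^3$. As $d>n^3$, it follows that $\dim W\leq\dim U$. The same inclusion gives $W\neq K^n$, because $L_T$ is not surjective. Finally, $U\neq0$ because $L_T$ is not injective.
\end{proof}

\begin{algorithm}[Finding a non-vanishing semi-invariant]\label{algo.null}\ \\[5pt]
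\noindent{\bf Input:} $A\in\Mat_{n,n}^m$, together with $d$ and $\Omega$ as above.
\begin{description}
\setlength\itemsep{.5em}
\item[Step 1] Start with $T=0$. While $\Phi(T)$ can be increased by replacing one entry by an element of $\Omega$, do so.

\item[Step 2] If $f_T(A)\neq0$, return $T$. Otherwise compute $U=U_T$ and $W=\sum_iA_iU$. If $\dim W<\dim U$, return $U$.

\item[Step 3] Now $0<\dim U=\dim W<n$, by Proposition~\ref{local}. In any bases, the maps $U\to W$ and $K^n/U\to K^n/W$ induced by the $A_i$ form tuples $A'$ and $A''$ of smaller square matrices. Run the algorithm on both, with the same $d$ and $\Omega$.

\item[Step 4] If the call on $A'$ returns a subspace of $U$, return it. If the call on $A''$ returns a subspace of $K^n/U$, return its preimage in $K^n$. Otherwise the calls return tuples $T'$ and $T''$. Return a tuple $T=(1-t)T'+tT''$ with $t\in\Omega$ and $f_T(A)\neq0$.
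\end{description}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{main.null}]
Run Algorithm~\ref{algo.null} with $|\Omega|=nd^2+2$. We check Step~4, by induction on $n$. A subspace shrunk by $A'$ is shrunk by $A$. So is the preimage of a subspace shrunk by $A''$, because $\dim U=\dim W$.

In suitable bases, $A$ is block triangular with diagonal blocks $A'$ and $A''$. Hence $f_T(A)=c\,f_T(A')f_T(A'')$ for all $T$ of size $d$, with a constant $c\neq0$. On the line $T=(1-t)T'+tT''$, the factor $f_T(A')$ is nonzero at $t=0$ and the factor $f_T(A'')$ is nonzero at $t=1$. So the product is a nonzero polynomial in $t$ of degree at most $nd$, and it does not vanish on all of $\Omega$.

There are at most $2n-1$ calls in total. In each call, Step~1 makes at most $nd^2$ improvements, and each search for an improvement takes at most $md^2|\Omega|$ rank computations. The other steps are linear algebra on matrices of polynomial size.
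\end{proof}

\section{Orbit closure problems for the two actions}\label{closure}

\subsection{Matrix invariants}
Let $A,B\in\Mat_{n,n}^m$. Put $C_i=\diag(A_i,B_i)$, and let $\mathcal C\subseteq\Mat_{2n,2n}$ be the unital algebra generated by the $C_i$. We call a set $\mathcal B$ of words {\it spanning} if the $C_w$ with $w\in\mathcal B$ span $\mathcal C$.

\begin{proposition}\label{criterion.conj}
Let $\mathcal B$ be a spanning set of words. The following are equivalent:
\begin{enumerate}
\item $A\sim_CB$;
\item $\sigma_j(A_w)=\sigma_j(B_w)$ for all $w\in\mathcal B$ and $1\leq j\leq n$;
\item $V_A^{ss}\cong V_B^{ss}$.
\end{enumerate}
If $\kar K=0$ or $\kar K>n$, it is enough to take $j=1$ in {\rm (2)}.
\end{proposition}

\begin{proof}
We have $(1)\Rightarrow(2)$ because invariants are constant on orbit closures, and $(3)\Rightarrow(1)$ by Section~\ref{prelim.conj}.

Suppose that (2) holds and (3) fails. The free algebra acts on $V_A$ and $V_B$ through $\mathcal C$. Let $D_1,\dots,D_s$ be the distinct simple $\mathcal C$-modules whose multiplicities in $V_A$ and $V_B$ differ. Write the differences of the multiplicities as $qc_1,\dots,qc_s$, with $q\geq1$ and $\gcd(c_1,\dots,c_s)=1$. For $z=C_w$ with $w\in\mathcal B$, consider the rational function
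$$
h(t)=\prod_r\det(\Id+tz\mid D_r)^{c_r}.
$$
By (2) we have $h^q=\det(\Id+tA_w)/\det(\Id+tB_w)=1$, so $h$ is constant. The coefficient of $t$ in its power series is therefore zero:
\begin{equation}\label{traces}
\sum_rc_r\Tr(z\mid D_r)=0 .
\end{equation}
By linearity, \eqref{traces} holds for all $z\in\mathcal C$. By Wedderburn's theorem, $\mathcal C\to\prod_r\End_K(D_r)$ is surjective. So we may let $z$ have trace $1$ on any one $D_r$ and act as zero on the others. Thus every $c_r$ is zero in $K$, which is impossible for integers with greatest common divisor $1$.

If $\kar K=0$ or $\kar K>n$, then $q\leq n$ is invertible in $K$. In that case \eqref{traces} already follows from $\Tr A_w=\Tr B_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.conj}]
Let $\mathcal B$ initially consist of the empty word. While there are $w\in\mathcal B$ and a letter $i$ such that $C_{wi}$ is outside the span of $\{C_u\mid u\in\mathcal B\}$, add $wi$ to $\mathcal B$. This stops with at most $4n^2$ words, each of length less than $4n^2$. The final span contains $\Id$ and is stable under right multiplication by every $C_i$, so $\mathcal B$ is spanning.

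Now test condition (2) of Proposition~\ref{criterion.conj}. If it holds, then $A\sim_CB$. If it fails for some $j$ and $w$, then $X\mapsto\sigma_j(X_w)$ separates $A$ and $B$.
\end{proof}

\subsection{Matrix semi-invariants}

\begin{algorithm}[Separating left-right orbit closures]\label{algo.lr}\ \\[5pt]
\noindent{\bf Input:} $A,B\in\Mat_{n,n}^m$.
\begin{description}
\setlength\itemsep{.5em}
\item[Step 1] Run Algorithm~\ref{algo.null} on $A$ and on $B$ with $d=n^3+1$. If both runs return subspaces, report $A\sim_{LR}B$. Otherwise, exchanging $A$ and $B$ if necessary, we have $T$ of size $d$ with $f_T(A)\neq0$.

\item[Step 2] Run Algorithm~\ref{algo.null} on $A$ again to get $T'$ of size $d+1$ with $f_{T'}(A)\neq0$. If $f_T$ or $f_{T'}$ separates $A$ and $B$, return it.

\item[Step 3] Define $\zeta$ using $T$, and apply Theorem~\ref{main.conj} to $\zeta(A)$ and $\zeta(B)$. If this gives a separating invariant $g$, return $g\circ\zeta$. Otherwise report $A\sim_{LR}B$.
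\end{description}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{main.lr}]
By Lemma~\ref{shrunk}, the report in Step~1 is correct, and the run in Step~2 cannot return a subspace. A function $g\circ\zeta$ returned in Step~3 is an invariant by \eqref{equivariant}. It separates $A$ and $B$, and it has a circuit of polynomial size because $g$ and $\zeta$ do.

In the remaining case $\zeta(A)\sim_C\zeta(B)$. Then $V_{\zeta(A)}^{ss}\cong V_{\zeta(B)}^{ss}$ by Proposition~\ref{criterion.conj}, and so $A\sim_{LR}B$ by Proposition~\ref{criterion.lr}. The running time is polynomial by Theorems~\ref{main.null} and~\ref{main.conj}.
\end{proof}

\subsection{Fields of definition and bit complexity}\label{fields}
If the input and $\Omega$ lie in a subfield $F\subseteq K$, then so does everything we compute. Thus the algorithms run over any infinite or sufficiently large field $F$, and they decide whether the orbit closures over $K$ meet. A finite field that is too small can be replaced by an extension of degree $O(\log n)$.

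Now let $F=\Q$. Outside Algorithm~\ref{algo.null}, we only form adjugates and products of polynomially many matrices, compute their characteristic polynomials, and test linear dependence. All this takes polynomially many bit operations.

To avoid the growth of numbers in the recursion of Algorithm~\ref{algo.null}, we run it modulo primes. Algorithm~\ref{algo.lr} does not use the shrunk subspaces themselves, so it is enough to find $T$ or to conclude that $A$ is in the null cone. Clear denominators, so that the entries of $A$ are integers of absolute value at most $2^b$. Then $T\mapsto f_T(A)$ is an integer polynomial in the entries of $T$. Its coefficients have absolute value at most $(nd)!\,(m2^b)^{nd}\leq2^N$, for an integer $N$ of polynomial magnitude.

Run Algorithm~\ref{algo.null} over $\mathbb F_p$ for the first $N+1$ primes $p\geq nd^2+2$. These primes have polynomial magnitude. If some run returns a tuple, its lift $T$ with entries in $\{0,\dots,p-1\}$ satisfies $f_T(A)\neq0$. Otherwise, Lemma~\ref{shrunk} over $\overline{\mathbb F}_p$ shows that every coefficient of our polynomial is divisible by all $N+1$ primes. The polynomial is then zero, so $A$ is in the null cone by Theorem~\ref{main.null} and Lemma~\ref{shrunk}. Hence Theorems~\ref{main.conj} and~\ref{main.lr} hold over $\Q$ with polynomial bit complexity.

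\section{Bounds for separating invariants}\label{bounds}
For either ring of invariants, let $\beta_{\sep}$ be the least positive integer $D$ such that any two tuples with disjoint orbit closures are separated by an invariant of degree at most $D$. The bounds on $\beta_{\sep}$ in \cite{DM20} also follow from Propositions~\ref{criterion.lr} and~\ref{criterion.conj}. To get the same constants, we quote the same two estimates as \cite{DM20}. Neither was used above.
\begin{itemize}
\item The unital algebra generated by a set of $N\times N$ matrices is spanned by the products of length at most $2N\log_2N+4N-4$ \cite[Theorem~3]{Shi}.
\item If $A\in\Mat_{n,n}^m$ is outside the null cone of the left-right action, then for every positive $d\geq n-1$ there is $T$ of size $d$ with $f_T(A)\neq0$ \cite{DM17}.
\end{itemize}

\begin{corollary}[\cite{DM20}]
Put $\ell=4n\log_2n+12n-4$. Then $\beta_{\sep}(S(n,m))\leq n\ell$. If $\kar K=0$ or $\kar K>n$, then $\beta_{\sep}(S(n,m))\leq\ell$. In every characteristic,
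$$
\beta_{\sep}(R(n,m))\leq n^2\beta_{\sep}(S(n,mn^2)).
$$
\end{corollary}

\begin{proof}
By the first estimate with $N=2n$, the words of length at most $\ell$ are spanning. Proposition~\ref{criterion.conj} now gives both bounds for $S(n,m)$.

Suppose that $A\not\sim_{LR}B$. One of the two tuples, say $A$, is outside the null cone. Choose $T$ of size $n$ and $T'$ of size $\max(n-1,1)$ with $f_T(A)\neq0$ and $f_{T'}(A)\neq0$. Both invariants have degree at most $n^2$. If neither separates $A$ and $B$, then $\zeta(A)\not\sim_C\zeta(B)$ by Propositions~\ref{criterion.lr} and~\ref{criterion.conj}. So some $g\in S(n,mn^2)$ of degree at most $\beta_{\sep}(S(n,mn^2))$ separates $\zeta(A)$ and $\zeta(B)$. Then $g\circ\zeta$ separates $A$ and $B$, and its degree is at most $n^2\deg g$.
\end{proof}

\end{document}
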